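\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{numba}[thm]{\!\!}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bI}{{\mathbb I}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\mto}{\mapsto}
\DeclareMathOperator{\Evol}{Evol}
\DeclareMathOperator{\evol}{evol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\id}{id}

\begin{document}
\begin{center}
{\bf\Large Vector measure regularity and rough\\[2mm]
evolutions for regular Lie groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
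\end{center}
\begin{abstract}
\noindent
We show that every regular Lie group modeled on a sequentially complete
locally convex space is vector measure regular. More generally, for
$1\leq p<2$ each continuous path of finite $p$-variation in the Lie algebra
has an evolution, which depends smoothly on the path. For $p\geq 2$, each
$p$-rough path has an evolution. In particular, regularity in Milnor's sense,
$C^k$-regularity and $L^1$-regularity are the same property.
The range $p<2$ is optimal, and regularity cannot be omitted,
even for Fr\'{e}chet--Lie groups.
\end{abstract}
\tableofcontents

\section{Introduction and statement of main results}
Gl\"{o}ckner, Schmeding and Suri \cite[Theorem~1.3]{GSS} proved that a
Banach--Lie group $G$ with Lie algebra $\cg$ is \emph{vector measure regular}:
a non-atomic $\cg$-valued measure on $\bI:=[0,1]$ with a Bochner density has an
evolution $\bI\to G$ of bounded variation, which is a smooth function of the
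measure. Their proof rests on the contraction principle, which is not
available beyond Banach spaces. We determine all Lie groups with sequentially
complete modeling space for which the conclusion holds: they are exactly the
regular ones. No density is needed, and the driving paths may have unbounded
variation.\\[2.3mm]
{\bf Regularity properties of Lie groups.}
A Lie group $G$ modeled on a locally convex space is \emph{regular}
\cite{Mil} if
\begin{equation}\label{ivp}
\dot\eta(t)=\gamma(t).\eta(t),\qquad \eta(0)=e
\end{equation}
has a solution for each $\gamma\in C^\infty(\bI,\cg)$, and
$\evol(\gamma):=\eta(1)$ is smooth in~$\gamma$. Allowing $\gamma$ in $C^k$ or
in $L^p$ leads to \emph{$C^k$-regularity} and \emph{$L^p$-regularity}
\cite{Sem,Mea,Nik}; for the latter, one asks that the Carath\'{e}odory
solution $\eta\in C(\bI,G)$ be smooth in $\gamma$. For sequentially complete
modeling spaces, the definitions give
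\begin{equation}\label{chain}
L^1\mbox{-regular}\Rightarrow L^p\mbox{-regular}\Rightarrow
C^0\mbox{-regular}\Rightarrow C^k\mbox{-regular}\Rightarrow\mbox{regular}.
\end{equation}
So far, $L^1$-regularity has been established class by class, for instance
for Banach--Lie groups and for groups of smooth or real analytic
diffeomorphisms \cite{Mea,Ana}. Hanusch \cite{AE} obtained partial converses
in (\ref{chain}) under an asymptotic estimate on iterated Lie brackets.\\[2.3mm]
{\bf Paths of finite $p$-variation.}
For $1\leq p<2$, let $\BV_p(G)$ be the Lie group of continuous paths
$\bI\to G$ of finite $p$-variation (see Section~\ref{sec-group}). Let
$\BV_p^0(\cg)$ be the space of such paths in $\cg$ which start at~$0$. An
\emph{evolution} of $x\in\BV^0_p(\cg)$ is a path $\eta\in\BV_p(G)$ with
$\eta(0)=e$ which solves $d\eta=dx.\eta$ in local charts, in the sense of
Riemann--Stieltjes integrals. Our main result is the following.

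\begin{thm}\label{main}
Let $G$ be a regular Lie group modeled on a sequentially complete locally
convex space, and $1\leq p<2$. Then each $x\in \BV_p^0(\cg)$ has a unique
evolution $\Evol(x)$, and
\[
\BV^0_p(\cg)\times G\to\BV_p(G),\qquad (x,g)\mto\Evol(x)g
\]
is a $C^\infty$-diffeomorphism.
\end{thm}
\noindent
The case $p=1$ covers all non-atomic $\cg$-valued measures of bounded
variation (see \ref{vm}), and it reverses every implication in (\ref{chain}).

\begin{cor}\label{collapse}
Let $G$ be a Lie group modeled on a sequentially complete locally convex
space, $k\in\N_0$ and $p\in[1,\infty]$. The following are equivalent:
{\rm(a)} $G$ is regular; {\rm(b)} $G$ is $C^k$-regular; {\rm(c)} $G$ is
$L^p$-regular; {\rm(d)} $G$ is vector measure regular.
\end{cor}

\noindent
{\bf Local $\mu$-convexity.}
Let $\phi$ be a chart with $\phi(e)=0$. For a continuous seminorm $q$, put
$|g|_q:=q(\phi(g))$, and $|g|_q:=\infty$ outside the chart domain. Following
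\cite{Sem,Han}, $G$ is \emph{locally $\mu$-convex} if for each $q$ there is a
continuous seminorm $r$ such that, for all $n$,
\begin{equation}\label{mu}
|g_1\cdots g_n|_q\leq |g_1|_r+\cdots+|g_n|_r
\quad\mbox{whenever the right-hand side is $<1$.}
\end{equation}
Hanusch proved this for $C^0$-regular groups \cite{Han}, and for regular
groups whose Lie algebra satisfies the asymptotic estimate \cite{AE}.
The key to our results is that no such hypothesis is needed.

\begin{thm}\label{thm-mu}
Every regular Lie group is locally $\mu$-convex.
\end{thm}
\noindent
By \cite[Theorem~1]{Tro}, locally $\mu$-convex groups have the strong Trotter
property. Hence the Trotter product formula holds in every regular Lie
group.\\[2.3mm]
{\bf Rough paths.}
For $p\geq2$, a path has to be supplemented by higher order increments.
With the notation of \ref{controls} and Definition~\ref{def-rough}, we show:

\begin{thm}\label{thm-rough}
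Let $G$ be as in Theorem~{\rm\ref{main}}, $p\geq1$ and $N:=\lfloor p\rfloor$.
For each $p$-rough path $(x_1,\ldots,x_N)$ in $\cg$, there is a unique
$\eta\colon\bI\to G$ with $\eta(0)=e$ and
\[
\exp\big({-x_1(s,t)}-\cdots-x_N(s,t)\big)\,\eta(t)\eta(s)^{-1}
=O(\omega^{(N+1)/p}).
\]
\end{thm}
\noindent
For $p\geq 2$ we prove only existence and uniqueness, and do not discuss the
dependence on the rough path. Rough equations on Banach--Lie groups were
treated in \cite{Bai}. Earlier non-commutative sewing lemmas \cite{FPM,CM}
work with estimates in one complete metric. In our setting, each estimate
requires passing to a larger seminorm.\\[2.3mm]
{\bf Sharpness.}
Han and Saluta \cite{HS} recently used Golod's nil algebras to construct
non-regular Lie groups on complete, non-metrizable spaces. A weighted
completion of the same algebras gives part (b) of the next theorem. It shows
that ``Banach'' cannot simply be replaced with ``Fr\'{e}chet'' in
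\cite[Theorem~1.3]{GSS}.

\begin{thm}\label{sharp}
{\rm(a)} If $G$ is regular, $\cg$ is not abelian and $p\geq2$, then the map
$x\mto\evol(x')$ on smooth paths has no $C^2$-extension to $\BV^0_p(\cg)$.

\noindent
{\rm(b)} There is a Fr\'{e}chet--Lie group which is not regular.
\end{thm}

\noindent
{\bf Structure of the article.}
After the preliminaries, we prove Theorem~\ref{thm-mu} by a gauge
transformation which gains half a derivative (Section~\ref{sec-mu}).
Section~\ref{sec-sew} constructs product integrals in sequentially complete,
locally $\mu$-convex groups. We do not know that $G$ itself is sequentially
complete, but its path group is, and this yields Theorem~\ref{thm-rough}
(Section~\ref{sec-rough}). Sections~\ref{sec-group} and~\ref{sec-main}
deal with smoothness, and Section~\ref{sec-sharp} with the counterexamples.

\section{Preliminaries and notation}
\begin{numba}
We use Bastiani's calculus, as in \cite{GN,Nee}. ``Seminorm'' always means
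``continuous seminorm.'' We fix a chart $\phi\colon U\to V\sub\cg$ with
$\phi(e)=0$ and $d\phi|_\cg=\id_\cg$. The right logarithmic derivative
$\delta\eta:=\dot\eta.\eta^{-1}$ satisfies
\begin{equation}\label{prodrule}
\delta(\eta\zeta)=\delta\eta+\Ad_\eta\delta\zeta .
\end{equation}
If $G$ is regular, then it has a smooth exponential function, smooth curves in
$\cg$ have integrals, and the solution of (\ref{ivp}) is smooth in $\gamma$ as
an element of $C^\infty(\bI,G)$ (see \cite{NW}). We abbreviate
$x_{s,t}:=x(t)-x(s)$ for paths in a vector space and
$\eta_{s,t}:=\eta(t)\eta(s)^{-1}$ for paths in~$G$.
\end{numba}

\begin{numba}\label{local} (Local estimates).
Let $f\colon\Omega\times E_1\times\cdots\times E_m\to F$ be continuous and
$m$-linear in its last $m$ arguments, $K\sub\Omega$ be compact and $q$ be a
seminorm on~$F$. By continuity and homogeneity, there are seminorms $r_i$ with
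$q(f(k,y_1,\ldots,y_m))\leq r_1(y_1)\cdots r_m(y_m)$ for all $k$ in a
neighborhood of~$K$.

Applied to the differentials of a smooth map $f$, this gives the usual bounds
for Taylor remainders, uniformly for base points near a compact set. For
example, if $f(0)=0$, there is $r$ with $q(f(y))\leq r(y)$ for $r(y)\leq 1$.
If $f(y,0)=f(0,z)=0$, there is $r$ with $q(f(y,z))\leq r(y)r(z)$ for
$r(y),r(z)\leq1$. In particular, for each seminorm $q$ on $\cg$ there is
$r\geq q$ such that
\begin{equation}\label{basic}
\begin{aligned}
|gh|_q&\leq|g|_r+|h|_r, & |h^{-1}gh|_q&\leq|g|_r,\\
q(\phi(gh)-\phi(h))&\leq|g|_r, & q(\Ad_gv-v)&\leq|g|_r\,r(v)
\end{aligned}
\end{equation}
whenever $|g|_r,|h|_r\leq1$ and $v\in\cg$.
\end{numba}

\begin{numba}\label{controls} (Controls).
Let $\Delta:=\{(s,t)\in\bI^2\colon s\leq t\}$. A \emph{control} is a function
$\omega(s,t)=w(t)-w(s)$ on $\Delta$, with $w$ continuous and non-decreasing.
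Let $g\in G$ depend on $(s,t)\in\Delta$, and possibly on points between $s$
and~$t$. We write $g=O(\omega^\alpha)$ if, for each seminorm $q$, there is a
control $\omega$ such that
\[
|g|_q\leq\omega(s,t)^\alpha\quad\mbox{whenever $\omega(s,t)\leq1$.}
\]
The control may depend on~$q$. The notation also applies to locally convex
spaces. By \ref{local}, the relation is preserved by products and by smooth
maps which preserve the neutral element.
\end{numba}

\begin{numba}
For a locally convex space $E$ and $p\geq 1$, let $\BV_p(E)$ be the space of
continuous $x\colon\bI\to E$ such that
\[
\|x\|_{p,q}:=\sup_{0\leq t_0<\cdots<t_n\leq1}
\Big(\sum_{i=1}^n q(x_{t_{i-1},t_i})^p\Big)^{1/p}<\infty
\]
for each seminorm~$q$. It carries the seminorms $q(x(0))+\|x\|_{p,q}$.
The function $w(t):=\|x|_{[0,t]}\|_{p,q}^p$ is continuous and
$q(x_{s,t})^p\leq w(t)-w(s)$ (see \cite[Chapter~5]{FV}). Hence
$x\in\BV_p(E)$ if and only if $x_{s,t}=O(\omega^{1/p})$.
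\end{numba}

\begin{numba}\label{addsew} (Additive sewing).
We use the classical estimate going back to Young \cite{You} (see
\cite{FV,FPM}), applied to each seminorm. Let $E$ be sequentially complete and
$\beta>1$. Let $\Xi(s,t)\in E$ be defined for small $t-s$, with
\[
\Xi(s,t)-\Xi(s,u)-\Xi(u,t)=O(\omega^\beta)\qquad (s\leq u\leq t).
\]
Then there is a unique $z\colon\bI\to E$ with $z(0)=0$ and
$z_{s,t}=\Xi(s,t)+O(\omega^\beta)$. Moreover, $z_{s,t}$ is the limit of the
Riemann sums $\sum\Xi(t_{i-1},t_i)$ over partitions of $[s,t]$ as the mesh
tends to~$0$. If the displayed defect is bounded by $\omega^\beta$ in the
seminorm $q$ throughout $[s,t]$, then all these sums are within
$C_\beta\,\omega(s,t)^\beta$ of $\Xi(s,t)$ in~$q$.
\end{numba}

\section{Regular Lie groups are locally {\boldmath$\mu$}-convex}\label{sec-mu}
Let $G$ be regular. We decompose a curve into dyadic frequencies and multiply
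the exponentials of the pieces. This product solves (\ref{ivp}) up to an error
which is smoother than the original curve. The telescoping sum used to see
this is modeled on Meyer's proof of Bony's linearization theorem \cite{Mey}.

\begin{numba}\label{gate}
Let $W$ be the space of finitely supported sequences $v=(v_j)_{j\geq0}$ in
$\cg$, with the seminorms $q(v):=\max_j2^jq(v_j)$. Then
\[
\Pi\colon W\to G,\qquad v\mto\cdots\exp(v_2)\exp(v_1)\exp(v_0)
\]
is smooth. Indeed, let $b_j$ be a rescaled copy of a fixed bump function, with
integral~$1$ and support in $]\frac{j}{j+1},\frac{j+1}{j+2}[$. Then
$\|b_j^{(i)}\|_\infty\leq C_i(j+2)^{2i+2}\leq C_i'2^j$. So
$v\mto\sum_jb_jv_j$ is a continuous linear map $W\to C^\infty(\bI,\cg)$, and
$\Pi$ is its composition with $\evol$.
\end{numba}

\begin{numba}
Let $\cF$ be the space of smooth curves $x\colon\,]{-\infty},1]\to\cg$ which
vanish for $t\leq0$. Write $\|x\|_q:=\sup_tq(x(t))$. For $\alpha=m+\sigma$
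with $m\in\N_0$ and $0<\sigma\leq1$, let
\[
[x]_{\alpha,q}:=\sup_{s\neq t}
\frac{q(x^{(m)}(t)-x^{(m)}(s))}{|t-s|^\sigma}.
\]
For $x\in\cF$ we have $\|x^{(i)}\|_q\leq[x]_{\alpha,q}$ for all integers
$0\leq i\leq\alpha$, and $[x]_{1,q}=\|x'\|_q$.
\end{numba}

\begin{la}\label{gauge}
For each $\alpha\geq1$ and each seminorm $q$, there is a seminorm $r\geq q$
with the following property. If $x\in\cF$ and $[x]_{\alpha,r}\leq\ve$ with
$0<\ve\leq1$, then there are $g\in G$ and $y\in\cF$ such that
\[
\evol(x')=g\,\evol(y'),\qquad |g|_q\leq\ve,\qquad
[y]_{\alpha+\frac12,q}\leq\ve .
\]
\end{la}

\begin{proof}
Fix an integer $M>\alpha$. For a smooth curve $u$, put
\[
N_{n,q}(u):=\max_{0\leq i\leq M}2^{-ni}\|u^{(i)}\|_q .
\]
On product spaces we use the maximum of the seminorms. The constants
$C,C_1,\ldots$ depend only on $\alpha$ and~$M$. The seminorm $r$ is arbitrary
until Step~3.\smallskip

\textbf{Step 1: Decomposition.}
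Choose $\psi\in C_c^\infty(]0,1[)$ with integral $1$ and vanishing moments of
orders $1,\ldots,M$. Put $P_{-1}:=0$ and
\[
P_nx(t):=\int\psi(u)\,x(t-2^{-n}u)\,du\qquad(n\geq0).
\]
Then $P_nx\in\cF$. Let $\kappa:=\psi-\frac12\psi(\cdot/2)$. For $n\geq1$, the
$i$th derivative of $(P_n-P_{n-1})x$ at $t$ equals
$2^{ni}\int\kappa^{(i)}(u)x(t-2^{-n}u)\,du$. The moments of $\kappa^{(i)}$ of
orders $0,\ldots,M$ vanish, so we may subtract from $x$ its Taylor polynomial
at $t$ of order $\lceil\alpha\rceil-1$. Hence $x_n:=(P_n-P_{n-1})x$ satisfies
\begin{equation}\label{LP}
\|x_n^{(i)}\|_r\leq C\ve\,2^{n(i-\alpha)}\qquad(0\leq i\leq M+1).
\end{equation}
For $n=0$, this follows from $\|x\|_r\leq\ve$. Taylor's formula also gives
\[
\|(x-P_{L-1}x)^{(i)}\|_r\leq C2^{-LM}\|x^{(i+M)}\|_r .
\]
As $M>\alpha$, we can choose $L$ so large that (\ref{LP}) remains true for
$n=L$ when we redefine $x_L:=x-P_{L-1}x$. Now $x=x_0+\cdots+x_L$.

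For $-1\leq n\leq L$, let $s_n:=x_0+\cdots+x_n$, and let
$X_n:=(x_0,\ldots,x_n,0,\ldots)$, a curve in~$W$. For $n\geq 0$, let
$z_n:=(s_{n-1}',x_n')$. Since $\alpha\geq1$, (\ref{LP}) yields
\begin{equation}\label{sizes}
\begin{aligned}
N_{n,r}(x_n)&\leq C_1\ve2^{-n\alpha}, & N_{n,r}(z_n)&\leq C_1\ve(n+1),\\
N_{n,r}(X_{n-1})&\leq C_1\ve, & \|X_L\|_r&\leq C_1\ve .
\end{aligned}
\end{equation}

\textbf{Step 2: Gauge transformation.}
Let $\theta_n:=\Pi\circ X_n$ and
$R_n:=\Ad_{\theta_n}^{-1}(s_n'-\delta\theta_n)\in\cF$; thus $R_{-1}=0$. If
$\delta\zeta=R_L$ and $\zeta(0)=e$, then $\delta(\theta_L\zeta)=x'$ by
(\ref{prodrule}), and $\theta_L(0)=e$. Hence $\evol(x')=g\evol(y')$ with
\[
g:=\theta_L(1),\qquad y(t):=\int_0^tR_L(s)\,ds .
\]
Write $\delta(\exp\circ\, u)=D(u,u')$. The map $D$ is smooth and linear in its
second argument, and $D(0,b)=b$. From $\theta_n=\exp(x_n)\theta_{n-1}$ and
(\ref{prodrule}), we get
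\[
R_n-R_{n-1}=F(X_{n-1},x_n;z_n),
\]
where $F\colon W\times\cg\times\cg^2\to\cg$ is given by
\[
F(v,u;(a,b)):=\Ad_{\Pi(v)}^{-1}\big(\Ad_{\exp(-u)}(a+b-D(u,b))-a\big).
\]
This map does not depend on~$n$. It is smooth by \ref{gate}, linear in
$(a,b)$, and zero for $u=0$. Let $H(v,u;h,z)$ be the derivative of $F(v,u;z)$
with respect to $u$ in the direction~$h$. Then $H$ is smooth, bilinear in
$(h,z)$, and
\begin{equation}\label{tele}
R_n-R_{n-1}=\int_0^1H(X_{n-1},\tau x_n;x_n,z_n)\,d\tau .
\end{equation}

\textbf{Step 3: Estimates.}
For $0\leq l\leq M$, the $l$th differential of $H$ with respect to $(v,u)$ is
an $(l+2)$-linear map depending on $(v,u)$. By \ref{local}, there is a
seminorm $r_0\geq q$ such that, for $r_0(v),r_0(u)\leq1$, these finitely many
maps have norm $\leq1$ from $r_0$ to $q$, and $|\Pi(v)|_q\leq r_0(v)$.

Take $r:=Kr_0$ with $K\geq\max\{1,C_1\}$. Then $|g|_q\leq\ve$ by
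(\ref{sizes}), and $\Gamma:=(X_{n-1},\tau x_n)$ satisfies
$N_{n,r_0}(\Gamma)\leq1$. For $i\leq M$, the $i$th derivative of the integrand
in (\ref{tele}) is a sum of at most $C_2$ terms. Each is one of the above
multilinear maps at $\Gamma$, applied to a derivative of $x_n$, a derivative
of $z_n$ and $l$ derivatives of $\Gamma$, of total order~$i$. Therefore
\[
N_{n,q}(R_n-R_{n-1})\leq C_2N_{n,r_0}(x_n)N_{n,r_0}(z_n)
\leq C_3K^{-2}\ve^2(n+1)2^{-n\alpha}.
\]
Let $\beta:=\alpha-\frac12$. Since $\min\{2,\xi\}\leq2\xi^\sigma$ for
$\xi\geq0$ and $0<\sigma\leq1$, we have
$[u]_{\beta,q}\leq2\cdot2^{n\beta}N_{n,q}(u)$. Hence
\[
[y]_{\alpha+\frac12,q}=[R_L]_{\beta,q}
\leq2C_3K^{-2}\ve^2\sum_{n\geq0}(n+1)2^{-n/2}.
\]
This is $\leq\ve$ if $K$ is large, independently of $x$, $\ve$ and~$L$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm-mu}]
Given $q$, choose $q_1$ for $q$ as in (\ref{basic}). Since $\evol$ is smooth,
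\ref{local} provides $k\in\N$ and $q_2$ such that
$|\evol(y')|_{q_1}\leq[y]_{k+1,q_2}$ for $y\in\cF$ with $[y]_{k+1,q_2}\leq1$.
After enlarging $q_2$, we also have
$|g_1\cdots g_{2k}|_{q_1}\leq\max_j|g_j|_{q_2}$ if this maximum is $\leq1$.

Starting from $q_2$, choose seminorms successively by Lemma~\ref{gauge} for
$\alpha=k+\frac12,k,\ldots,1$, and let $q_3$ be the last one. Let $x\in\cF$
and $\|x'\|_{q_3}\leq\ve$, with $0<\ve\leq1$. Then $2k$ applications of the
lemma give $\evol(x')=g_1\cdots g_{2k}\evol(y')$ with $|g_j|_{q_2}\leq\ve$ and
$[y]_{k+1,q_2}\leq\ve$. Thus
\begin{equation}\label{C0}
|\evol(x')|_q\leq2\ve .
\end{equation}

We conclude by a reparametrization, as in \cite{Sem,Han}. Choose $r$ such that
each smooth curve $u$ with $r(u)\leq1$ lies in $V$ and satisfies
$q_3(\delta(\phi^{-1}\circ u))\leq\frac14r(u')$. Let
$\sum_{j=1}^n|h_j|_r<\ve\leq1$. Partition $\bI$ into intervals
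$[t_{j-1},t_j]$ of lengths $\ell_j>|h_j|_r/\ve$. Let $\chi\colon\bI\to\bI$ be
smooth, equal to $0$ near $0$ and to $1$ near $1$, with $|\chi'|\leq2$. Define
\[
\eta(t):=\phi^{-1}\big(\chi((t-t_{j-1})/\ell_j)\,\phi(h_j)\big)\,
h_{j-1}\cdots h_1\quad\mbox{for $t\in[t_{j-1},t_j]$.}
\]
Then $\eta$ is smooth, equal to $e$ near $0$, and
$\|\delta\eta\|_{q_3}\leq\ve/2$. By (\ref{C0}), $|h_n\cdots h_1|_q\leq\ve$.
Letting $\ve$ decrease to $\sum_j|h_j|_r$ proves (\ref{mu}).
\end{proof}

\section{Product integrals in locally {\boldmath$\mu$}-convex groups}
\label{sec-sew}
In this section, $G$ is a locally $\mu$-convex Lie group and
$0<\alpha\leq1<\beta$.

\begin{defn}
Let $\Xi\colon\Delta\to G$ be continuous with $\Xi(t,t)=e$. Put
\[
D(s,u,t):=\Xi(s,t)^{-1}\Xi(u,t)\Xi(s,u)\qquad(s\leq u\leq t).
\]
We call $\Xi$ \emph{almost multiplicative} if $\Xi(s,t)=O(\omega^\alpha)$ and
$D(s,u,t)=O(\omega^\beta)$. For a partition $P=(t_0,\ldots,t_n)$ of $[s,t]$,
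let $\Xi_P:=\Xi(t_{n-1},t_n)\cdots\Xi(t_0,t_1)$.
\end{defn}

\begin{la}\label{tree}
For each seminorm $q$ there is a seminorm $r$, independent of $\Xi$, with the
following property. Let $\omega$ be a control such that
$|\Xi(s,t)|_r\leq\omega(s,t)^\alpha$ and $|D(s,u,t)|_r\leq\omega(s,t)^\beta$
whenever $\omega(s,t)\leq1$. Then
\[
|\Xi(s,t)^{-1}\Xi_P|_q\leq\omega(s,t)^\beta\quad\mbox{and}\quad
|\Xi_P|_q\leq\omega(s,t)^\alpha
\]
for all partitions $P$ of intervals $[s,t]$ with $\omega(s,t)\leq1$.
\end{la}

\begin{proof}
By (\ref{basic}), the second estimate follows from the first one for a
larger~$q$. To prove the first, choose $q\leq q_1\leq\cdots\leq q_4$, each for
its predecessor, alternately as in (\ref{mu}) and (\ref{basic}), starting with
(\ref{mu}). Fix $0<c<\min\{1-2^{-\alpha},1-2^{1-\beta}\}$ and let
$r:=2q_4/c$.

For an interval $J=[a,b]$ with endpoints in $P$, put
$E(J):=\Xi(J)^{-1}\Xi_{P\cap J}$. This is $e$ if $a=b$. Otherwise, there are
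consecutive points $u<u'$ of $P\cap J$ such that $J^-:=[a,u]$ and
$J^+:=[u',b]$ satisfy $\omega(J^\pm)\leq\frac12\omega(J)$. With
\[
h_J:=\Xi(u,u')\Xi(a,u),\qquad
D_J:=\Xi(J)^{-1}\Xi(J^+)h_J=D(a,u',b)D(a,u,u'),
\]
we have $|h_J|_{q_3}\leq c\,\omega(J)^\alpha$,
$|D_J|_{q_3}\leq c\,\omega(J)^\beta$ and
\[
E(J)=D_J\cdot h_J^{-1}E(J^+)h_J\cdot E(J^-).
\]
Iterate this identity, starting with $[s,t]$. The process ends, since $J^\pm$
contain fewer points of $P$ than~$J$. The $n$th generation consists of at most
$2^n$ intervals, each with $\omega(J)\leq2^{-n}\omega(s,t)$. We obtain
$E([s,t])$ as a product of elements $k_J^{-1}D_Jk_J$, one for each
non-degenerate $J$, where $k_J$ is a product of elements $h_{J'}$ for distinct
ancestors $J'$ of~$J$. By (\ref{mu}),
$|k_J|_{q_2}\leq c\sum_{n\geq0}2^{-n\alpha}<1$. So (\ref{basic}) gives
\[
\sum_J|k_J^{-1}D_Jk_J|_{q_1}\leq
c\sum_{n\geq0}2^{n(1-\beta)}\omega(s,t)^\beta .
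\]
The right-hand side is $<1$ and $\leq\omega(s,t)^\beta$. Apply (\ref{mu}) once
more.
\end{proof}

\begin{numba}\label{length}
For a seminorm $q$, let $d_q(g,h)\in[0,\infty]$ be the infimum of
$\int q(c^{-1}.\dot c)\,dt$ over all piecewise $C^1$-curves $c$ from $g$
to~$h$. This is a left invariant pseudometric, and
\[
d_q(gk,hk)=d_{q\circ\Ad_k^{-1}}(g,h).
\]
For each $q$, there is $r$ such that $d_q(e,g)\leq|g|_r$ and
$|g|_q\leq d_r(e,g)$ whenever the respective right-hand side is $<1$. For the
first inequality, use a line segment in the chart. For the second, apply
(\ref{mu}) to the factors $c(t_{i-1})^{-1}c(t_i)$ and let the mesh tend
to~$0$. Thus the $d_q$ define the left uniform structure of~$G$.

If $q\circ\Ad_k^{-1}\leq r$ for $k=b_{i-1}\cdots b_1$ and all
$i\in\{1,\ldots,n\}$, then exchanging one factor at a time gives
\begin{equation}\label{fan}
d_q(a_n\cdots a_1,b_n\cdots b_1)\leq\sum_{i=1}^nd_r(a_i,b_i).
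\end{equation}
\end{numba}
\noindent
We call $G$ \emph{sequentially complete} if each sequence with
$g_n^{-1}g_m\to e$ as $m,n\to\infty$ converges. By inversion, it is equivalent
that each sequence with $g_mg_n^{-1}\to e$ converges.

\begin{prop}\label{sew}
Let $\Xi$ be almost multiplicative.
\begin{itemize}
\item[\rm(a)]
There is at most one $\eta\colon\bI\to G$ with $\eta(0)=e$ and
$\Xi(s,t)^{-1}\eta_{s,t}=O(\omega^\beta)$. For such $\eta$, we have
$\Xi_P\to\eta_{s,t}$ as the mesh of the partition $P$ of $[s,t]$ tends to~$0$.
\item[\rm(b)]
If $G$ is sequentially complete, then $\eta$ exists.
\end{itemize}
\end{prop}

\begin{proof}
(a) As $\eta_{s,t}=O(\omega^\alpha)$, the path $\eta$ is continuous, and the
$\eta_{s,t}$ form a compact set~$K$. Given $q$, there is $r$ with
$q\circ\Ad_k^{-1}\leq r$ for all $k\in K$. By (\ref{fan}),
$d_q(\Xi_P,\eta_{s,t})\leq\sum_i\omega(t_{i-1},t_i)^\beta$ for a suitable
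control and all fine~$P$. The sum tends to $0$ with the mesh.\smallskip

(b) Let $\eta_n(t):=\Xi_P$ with $P=2^{-n}\N_0\cap[0,t]$, and
$U_n(s,t):=\eta_n(t)\eta_n(s)^{-1}$. This is a product over a partition of an
interval whose endpoints tend to $s$ and~$t$. By Lemma~\ref{tree} and the
continuity of $\Xi$, for each $q$ there is a control with
\begin{equation}\label{limsup}
\limsup_{n}d_q(U_n(s,t),\Xi(s,t))\leq\omega(s,t)^\beta
\quad\mbox{if $\omega(s,t)<1$.}
\end{equation}
It suffices to show that $(\eta_n(T))_n$ is a $d_q$-Cauchy sequence for all
$T\in\bI$ and all~$q$. Then $\eta:=\lim\eta_n$ exists, and it has the required
property by (\ref{limsup}) and \ref{length}.

The length of the time steps we can control depends on the seminorm, which
changes along the way. We therefore use a maximality argument of
Br\'{e}zis--Browder type \cite{BB}. Fix $T$, $q$ and $\ve>0$, and put
$\rho(t,g):=\limsup_nd_q(\eta_n(t),g)$. By left invariance,
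\begin{equation}\label{rho}
\rho(t',g')\leq\rho(t,g)+\limsup_nd_q(U_n(t,t')g,g')\qquad(t\leq t').
\end{equation}
Call $(t,g)\in[0,T]\times G$ \emph{good} if $\rho(t,g)\leq\ve t$. We have to
find a good pair with $t=T$. Let $C(s,t)$ be the closure of the set of all
$\Xi_P$, for partitions $P$ of $[s,t]$. For good pairs, write
$(t,g)\preceq(t',g')$ if $t\leq t'$ and $g'g^{-1}\in C(t,t')$, and call
$(t',g')$ a \emph{successor}. The relation $\preceq$ is reflexive and
transitive.

\emph{Each good pair $(t,g)$ with $t<T$ has a successor with $t'>t$.}
To see this, let $q':=q\circ\Ad_g^{-1}$. Choose $r$ and an identity
neighborhood $B$ with $q'\circ\Ad_k^{-1}\leq r$ for $k\in B$. By
Lemma~\ref{tree}, there is $t'\in\,]t,T]$ such that $\Xi_P\in B$ for all
partitions $P$ of subintervals of $[t,t']$. By (\ref{fan}), and by
(\ref{limsup}) for $r$, a sufficiently fine partition $P$ of $[t,t']$
satisfies
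\[
\limsup_nd_{q'}(U_n(t,t'),\Xi_P)\leq\sum_i\omega(t_{i-1},t_i)^\beta
\leq\ve(t'-t).
\]
By (\ref{rho}), the pair $(t',\Xi_Pg)$ is a successor.

Now let $(\tau_0,g_0):=(0,e)$. Recursively, choose a successor
$(\tau_{j+1},g_{j+1})$ of $(\tau_j,g_j)$ whose time is within $2^{-j}$ of the
supremum of the times of all successors. Let $\tau:=\lim\tau_j$. For $k\geq j$
we have $g_kg_j^{-1}\in C(\tau_j,\tau_k)$, so $g_kg_j^{-1}\to e$ by
Lemma~\ref{tree}. Hence $g:=\lim g_j$ exists. By (\ref{rho}),
\[
\rho(\tau,g)\leq\ve\tau_j+d_q(g_j,g)
+\limsup_nd_{q\circ\Ad_g^{-1}}(U_n(\tau_j,\tau),e),
\]
and the right-hand side tends to $\ve\tau$ by (\ref{limsup}). So $(\tau,g)$ is
good. It is a successor of each $(\tau_j,g_j)$, because
$gg_j^{-1}=\lim_k\Xi(\tau_k,\tau)g_kg_j^{-1}\in C(\tau_j,\tau)$.
If $\tau<T$, then $(\tau,g)$ has a successor at a time $\tau'>\tau$. This
forces $\tau_{j+1}\geq\tau'-2^{-j}$ for all $j$, which is impossible.
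Thus $\tau=T$.
\end{proof}

\section{Evolutions of rough paths}\label{sec-rough}
Let $G$ be regular and $\cg$ be sequentially complete.

\begin{la}\label{pathgroup}
The group $PG:=\{c\in C^\infty(\bI,G)\colon c(0)=e\}$ is a sequentially
complete, regular Lie group with Lie algebra
$P\cg:=\{u\in C^\infty(\bI,\cg)\colon u(0)=0\}$.
\end{la}

\begin{proof}
By \cite[Theorem~I.3]{NW}, $C^\infty(\bI,G)$ is a regular Lie group with chart
$c\mto\phi\circ c$, and its evolutions are computed pointwise. In this chart,
$PG$ is a Lie subgroup modeled on $P\cg$. It contains the evolutions of curves
in $P\cg$, so it is regular.

Suppose that $u_{mn}:=c_mc_n^{-1}\to e$, and let $\xi_n:=\delta c_n$. By
(\ref{prodrule}), $\xi_m=\delta u_{mn}+\Ad_{u_{mn}}\xi_n$. Given a seminorm
$q$ on $C^\infty(\bI,\cg)$, (\ref{basic}) for the group $C^\infty(\bI,G)$
provides $r$ such that
\[
q(\xi_m-\xi_n)\leq q(\delta u_{mn})+|u_{mn}|_r\,r(\xi_n)
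\quad\mbox{for all large $m,n$.}
\]
Here $\delta u_{mn}\to0$, as $\delta$ is continuous. Fixing a large $n$, we
see that $(\xi_m)$ is bounded for~$q$. As $q$ was arbitrary, it is also
bounded for $r$, and the same inequality shows that it is a Cauchy sequence.
The space $C^\infty(\bI,\cg)$ is sequentially complete, so $(\xi_n)$
converges. By regularity of $G$, so does $(c_n)$.
\end{proof}

\begin{defn}\label{def-rough}
Let $p\geq1$ and $N:=\lfloor p\rfloor$. Let $\cg_N$ be the Lie algebra of
polynomials $a=\sum_{j=1}^N\lambda^ja_j$ with $a_j\in\cg$, the bracket being
taken modulo $\lambda^{N+1}$. It is nilpotent, so the
Baker--Campbell--Hausdorff (BCH) series defines a group law $*$ on it.
A \emph{$p$-rough path} in $\cg$ is a continuous map
${\bf x}=\sum_j\lambda^jx_j\colon\Delta\to\cg_N$ such that
\[
{\bf x}(s,t)={\bf x}(u,t)*{\bf x}(s,u)\quad(s\leq u\leq t)
\qquad\mbox{and}\qquad x_j(s,t)=O(\omega^{j/p}).
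\]
\end{defn}
\noindent
For $p<2$, these are the maps $\lambda x_{s,t}$ with $x\in\BV^0_p(\cg)$. For
general $p$, let $v_1,\ldots,v_d\in\cg$ and let $X$ be a weakly geometric
$p$-rough path over $\R^d$ \cite{FV}. Then
${\bf x}(s,t):=-\iota(\log(X_s^{-1}X_t))$ is an example, where $\iota$ is the
homomorphism from the free nilpotent Lie algebra to $\cg_N$ with
$\iota(e_i)=-\lambda v_i$.

\begin{proof}[\bf Proof of Theorem~\ref{thm-rough}]
Letting $\lambda$ range over $\bI$, we regard $\cg_N$ as a vector subspace of
$P\cg$. We claim that $\Xi(s,t):=\exp({\bf x}(s,t))\in PG$ is almost
multiplicative, with $\alpha=1/p$ and $\beta=(N+1)/p$. Clearly
$\Xi(s,t)=O(\omega^{1/p})$. Consider the smooth map
\[
F\colon\cg_N\times\cg_N\to PG,\qquad F(a,b):=\exp(-(a*b))\exp(a)\exp(b)
\]
and the dilations $\sigma_\tau a:=\sum_j\tau^j\lambda^ja_j$. The curves
$A(\tau):=\sigma_\tau a$, $B(\tau):=\sigma_\tau b$ and $C:=A*B$ in $P\cg$
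vanish at $0$, and $C$ agrees with the BCH series of $A$ and $B$ modulo
$\tau^{N+1}$. Recall that $\delta(\exp A)=\int_0^1\Ad_{\exp(sA)}A'\,ds$, and
that $\Ad_{\exp A}$ has the Taylor series $e^{\ad A}$ (see
\cite[Section~II.5]{Nee}). The BCH series $Z$ of $A$ and $B$ satisfies the
formal identity
\[
\frac{e^{\ad Z}-1}{\ad Z}Z'=\frac{e^{\ad A}-1}{\ad A}A'
+e^{\ad A}\,\frac{e^{\ad B}-1}{\ad B}B'.
\]
So $\delta(\exp C)$ and $\delta(\exp A\exp B)$ agree modulo $\tau^N$. By
(\ref{prodrule}), the derivatives of $\tau\mto F(\sigma_\tau a,\sigma_\tau b)$
of orders $1,\ldots,N$ vanish at $0$, in a chart. The derivative of order
$N+1$ is continuous in $(\tau,a,b)$ and vanishes for $a=b=0$. Hence, for each
seminorm $q$ on $P\cg$, there is a seminorm $r$ on $\cg$ with
\[
|F(\sigma_\tau a,\sigma_\tau b)|_q\leq\tau^{N+1}
\quad\mbox{if $\tau\in\bI$ and $r(a_j),r(b_j)\leq1$ for all $j$.}
\]
Choose a control with $\omega(s,t)\geq t-s$ which bounds all $x_j$ in the
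seminorm $r$ as in Definition~\ref{def-rough}. For $0<\omega(s,t)\leq 1$, take
$\tau:=\omega(s,t)^{1/p}$, $a:=\sigma_{1/\tau}{\bf x}(u,t)$ and
$b:=\sigma_{1/\tau}{\bf x}(s,u)$. This gives
$|D(s,u,t)|_q\leq\omega(s,t)^\beta$ and proves the claim.

By Lemma~\ref{pathgroup} and Theorem~\ref{thm-mu},
Proposition~\ref{sew}\,(b) applies to $PG$. The smooth homomorphism $PG\to G$,
$c\mto c(1)$ takes $\Xi(s,t)$ to $\exp(\sum_jx_j(s,t))$, and takes the
resulting path in $PG$ to the required path~$\eta$. Uniqueness follows from
Proposition~\ref{sew}\,(a) for~$G$.
\end{proof}

\section{The Lie group {\boldmath$\BV_p(G)$}}\label{sec-group}
In this section $1\leq p<2$, and all target and modeling spaces are
sequentially complete. For an open set $\Omega\sub E$, the set $\BV_p(\Omega)$
of paths with values in $\Omega$ is open in $\BV_p(E)$.

\begin{la}\label{young}
Let $f\colon\Omega\times E_1\to F$ be smooth and linear in its second
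argument. Then $I_f(u,y)(t):=\int_0^tf(u,dy)$ defines a smooth map
\[
I_f\colon\BV_p(\Omega)\times\BV_p(E_1)\to\BV^0_p(F).
\]
If $h\colon\Omega\to F$ is smooth, so is the map
$\BV_p(\Omega)\to\BV_p(F)$, $u\mto h\circ u$.
\end{la}

\begin{proof}
Given $u_0$ and $q$, use \ref{local} to choose seminorms $r$ on $E$ and $E_1$
such that $q(f(z,w))\leq r(w)$ and $q(d_1f(z,w;v))\leq r(v)r(w)$ for all $z$
within $r$-distance $2$ of $u_0(\bI)$. Choose $\ell>0$ with
$r((u_0)_{s,t})<1$ for $t-s\leq\ell$. Let $\sup_tr(u(t)-u_0(t))<1$, and let
$\omega$ be the control given by
$t\mto\|u|_{[0,t]}\|_{p,r}^p+\|y|_{[0,t]}\|_{p,r}^p$.
For $t-s\leq\ell$, the defect of $\Xi(s,t):=f(u(s),y_{s,t})$ is at most
$\omega(s,t)^{2/p}$, by the Mean Value Theorem. By \ref{addsew}, the integral
exists and
\[
q(I_f(u,y)_{s,t})\leq\omega(s,t)^{1/p}+C\omega(s,t)^{2/p}\qquad(t-s\leq\ell).
\]
Thus $\|I_f\|_{p,q}$ is bounded on a neighborhood of each point.

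The same holds for $f_1((z,v),w):=d_1f(z,w;v)$. By bilinearity,
$\|I_{f_1}((u,v),y)\|_{p,q}$ is therefore bounded by a product of seminorms of
$v$ and $y$, uniformly for $u$ near~$u_0$. If the segment from $u$ to $u+v$
lies in $\BV_p(\Omega)$, then
\[
I_f(u+v,y)-I_f(u,y)=\int_0^1I_{f_1}((u+\tau v,v),y)\,d\tau
\]
pointwise on~$\bI$. Indeed, this holds for Riemann sums, and these converge
uniformly in $\tau$ by \ref{addsew}. With Minkowski's inequality and the
linearity in $y$, we deduce that $I_f$ is continuous. Then $I_{f_1}$ is
continuous as well, and the same formula shows that $I_f$ is $C^1$, with
\[
dI_f((u,y),(v,z))=I_{f_1}((u,v),y)+I_f(u,z).
\]
Induction gives smoothness. Finally, $h\circ u=h(u(0))+I_{dh}(u,u)$, by
Taylor's formula and the uniqueness in \ref{addsew}.
\end{proof}

\begin{numba}\label{liegroup}
For a Lie group $G$, let $\BV_p(G)$ be the set of all $\eta\colon\bI\to G$
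with $\eta_{s,t}=O(\omega^{1/p})$. By \ref{local}, these are the continuous
paths which have finite $p$-variation in local charts. They form a group under
pointwise multiplication.

Let $U_0$ be a symmetric open identity neighborhood with $U_0^3\sub U$. The
group is generated by the constant paths and the paths in~$U_0$. In fact, for
a fine partition we have $\eta=\eta_n\cdots\eta_1\eta(0)$, where
\[
\eta_i(t):=\eta(\min\{t,t_i\})\,\eta(\min\{t,t_{i-1}\})^{-1}\in U_0 .
\]
By Lemma~\ref{young}, multiplication, inversion and conjugation by each of
these generators are smooth near the identity in the coordinate
$\eta\mto\phi\circ\eta$. The local description of Lie groups
\cite[Theorem~II.2.1]{Nee} therefore makes $\BV_p(G)$ a Lie group, for which
this coordinate is a chart near the identity. The homomorphisms
$G\to\BV_p(G)\to C(\bI,G)$ are continuous linear in charts, and hence smooth.
\end{numba}

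\begin{numba}\label{Lambda}
Let $\eta\in\BV_p(G)$. By \ref{local}, the additive defect of
$\phi(\eta_{s,t})$ is $O(\omega^{2/p})$. By \ref{addsew}, there is a unique
$x=:\Lambda(\eta)\in\BV^0_p(\cg)$ with
\begin{equation}\label{logprim}
\phi(\eta_{s,t})=x_{s,t}+O(\omega^{2/p}).
\end{equation}
Since $\phi\circ\exp$ is tangent to the identity at $0$, for regular $G$ this
is equivalent to
\begin{equation}\label{expform}
\exp(-x_{s,t})\,\eta_{s,t}=O(\omega^{2/p}).
\end{equation}
For a chart $\kappa$ of $G$, put $f_\kappa(z,v):=d\kappa(v.\kappa^{-1}(z))$.
On a compact interval which $\eta$ maps into the chart domain, Taylor's
formula shows that $u:=\kappa\circ\eta$ satisfies
$u_{s,t}=f_\kappa(u(s),\phi(\eta_{s,t}))+O(\omega^{2/p})$. The maps
$f_\kappa(u(s),\cdot)$ and their inverses are equicontinuous. So
(\ref{logprim}) is also equivalent to
\begin{equation}\label{inteq}
u(t)-u(s)=\int_s^tf_\kappa(u,dx)
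\end{equation}
for all such charts and intervals. This is the meaning of $d\eta=dx.\eta$.
Thus $\eta$ is an evolution of $x$ if and only if $\eta(0)=e$ and
$\Lambda(\eta)=x$.
\end{numba}

\begin{la}\label{cocycle}
The formula $A(\eta)y:=\int_0^{\,\cdot}\Ad_\eta dy$ defines a smooth linear
action of $\BV_p(G)$ on $\BV^0_p(\cg)$, and
\begin{equation}\label{coc}
\Lambda(\eta\zeta)=\Lambda(\eta)+A(\eta)\Lambda(\zeta).
\end{equation}
The map $\Lambda$ is smooth, with derivative $u\mto u-u(0)$ at the identity.
\end{la}

\begin{proof}
The path $A(\eta)y$ is characterized by its increments
$\Ad_{\eta(s)}y_{s,t}+O(\omega^{2/p})$. For the generators in \ref{liegroup},
it exists and is continuous in $y$, by Lemma~\ref{young}. If $A(\eta)$ and
$A(\zeta)$ exist, then $A(\eta)A(\zeta)$ has the property characterizing
$A(\eta\zeta)$. So $A$ is an action by continuous linear maps. It is smooth
for $\eta$ near the identity by Lemma~\ref{young}, and hence everywhere.

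Equation (\ref{coc}) follows by Taylor's formula from
$(\eta\zeta)_{s,t}=\eta_{s,t}\cdot\eta(s)\zeta_{s,t}\eta(s)^{-1}$.
Let $m(z,\cdot):=f_\phi(z,\cdot)^{-1}$; then $m$ is smooth and $m(0,v)=v$.
By \ref{Lambda}, $\Lambda(\phi^{-1}\circ u)=I_m(u,u)$. So $\Lambda$ is smooth
near the identity and has the stated derivative. By (\ref{coc}), it is smooth
everywhere.
\end{proof}

\section{Regular Lie groups are vector measure regular}\label{sec-main}
In the following proof, the passage from an estimate at $0$ to smoothness is
patterned on the argument for $L^p$-curves in \cite[Theorem~E]{Ana}.

\begin{proof}[\bf Proof of Theorem~\ref{main}]
By Theorem~\ref{thm-rough} with $N=1$, each $x\in\BV^0_p(\cg)$ determines a
unique $\eta$ with $\eta(0)=e$ and (\ref{expform}). It lies in $\BV_p(G)$, so
it is the unique evolution of~$x$. Hence $(x,g)\mto\Evol(x)g$ is inverse to
the smooth map $\eta\mto(\Lambda(\eta),\eta(0))$. It remains to show that
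$\Evol$ is smooth.\smallskip

\textbf{Step 1: An estimate at {\boldmath$0$}.}
Given $q$, choose $q_1$ as in (\ref{basic}), so large that
$\{g\colon|g|_{q_1}\leq1\}$ is closed in~$G$. Choose $q_2$ for $q_1$ by
Lemma~\ref{tree}, with $\alpha=1/p$ and $\beta=2/p$. By \ref{local}, there is
$r$ such that
\[
|\exp v|_{q_2}\leq r(v)\quad\mbox{and}\quad
|\exp(-v-w)\exp(v)\exp(w)|_{q_2}\leq r(v)r(w)
\]
if $r(v),r(w)\leq1$. Let $\|x\|_{p,r}\leq1$ and $\eta:=\Evol(x)$.
Lemma~\ref{tree} applies to $\Xi(s,t):=\exp(x_{s,t})$ and the control $\omega$
given by $t\mto\|x|_{[0,t]}\|_{p,r}^p$. Together with
Proposition~\ref{sew}\,(a), it gives
$|\eta_{s,t}|_{q_1}\leq\omega(s,t)^{1/p}\leq1$ for all $s\leq t$. By
(\ref{basic}), $q((\phi\circ\eta)_{s,t})\leq\omega(s,t)^{1/p}$. Thus
\begin{equation}\label{lip}
\|\phi\circ\Evol(x)\|_{p,q}\leq\|x\|_{p,r}\quad\mbox{if $\|x\|_{p,r}\leq1$.}
\end{equation}

\textbf{Step 2: Differentiability.}
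By (\ref{lip}), $\Evol$ is continuous at~$0$. Fix $y$, and let
$u_\tau:=\phi\circ\Evol(\tau y)$ for small $\tau\in\R$. By (\ref{lip}), each
seminorm of $u_\tau$ is $O(|\tau|)$. So Lemma~\ref{cocycle} and Taylor's
formula give $\tau y=\Lambda(\phi^{-1}\circ u_\tau)=u_\tau+O(\tau^2)$ in each
seminorm. Hence $u_\tau/\tau\to y$. By (\ref{coc}),
\[
\Evol(x+y)=\Evol(x)\,\Evol\big(A(\Evol(x))^{-1}y\big).
\]
Therefore $\Evol$ is continuous everywhere and has the directional derivatives
\[
T\Evol(x,y)=\Evol(x).\big(A(\Evol(x))^{-1}y\big),
\]
where the dot denotes left translation in $T\BV_p(G)$. The right-hand side is
$C^k$ in $(x,y)$ whenever $\Evol$ is~$C^k$. By induction, $\Evol$ is smooth.
\end{proof}

\begin{numba}\label{vm}
Let ${\mathcal M}_{\rm na}(\bI,\cg)$ be the space of $\sigma$-additive
$\cg$-valued Borel measures on $\bI$ which vanish on singletons and have
finite total variation for each seminorm. We topologize it by these total
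variations. Then $\mu\mto x_\mu:=\mu([0,\cdot\,])$ is a continuous linear map
to $\BV^0_1(\cg)$. We call $G$ \emph{vector measure regular} if each $x_\mu$
has a unique evolution in $\BV_1(G)$, and this is smooth in~$\mu$.

For a Banach--Lie group and $\mu=\rho\,d\nu$, the integral in (\ref{inteq})
equals $\int f_\kappa(u,\rho)\,d\nu$. So $\Evol(x_\mu)$ is the solution
considered in \cite{GSS}. The $\BV$-space used there is a closed subspace of
$\BV_1(\cg)$ with the same norm. Hence Theorem~\ref{main} contains
\cite[Theorem~1.3]{GSS}.
\end{numba}

\begin{proof}[\bf Proof of Corollary~\ref{collapse}]
Theorem~\ref{main} gives (a)$\Rightarrow$(d). For (d)$\Rightarrow$(a),
restrict to the measures $\gamma\,dt$ with smooth $\gamma$, for which
(\ref{inteq}) becomes (\ref{ivp}).

In view of (\ref{chain}), it remains to show that (a) implies
$L^1$-regularity. We use Lusin measurable functions, as in \cite{Nik,Ana}. The
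map taking $\gamma\in L^1(\bI,\cg)$ to its primitive $x\in\BV^0_1(\cg)$ is
continuous and linear. So $\eta:=\Evol(x)\in C(\bI,G)$ is smooth in~$\gamma$.
With $u$ as in (\ref{inteq}), the function $f_\kappa(u,\gamma)$ is in $L^1$
\cite[Lemma~4.1.23]{Nik}. By \ref{local}, for each $q$ there is $r$ such that
\[
q\big(f_\kappa(u(t),\gamma(t))-f_\kappa(u(s),\gamma(t))\big)
\leq r(u_{s,t})\,r(\gamma(t))
\]
for small $t-s$. Hence the Riemann sums for (\ref{inteq}) converge to
$\int f_\kappa(u,\gamma)\,dt$. Thus $\eta$ is a Carath\'{e}odory solution of
(\ref{ivp}).
\end{proof}

\section{Sharpness of the hypotheses}\label{sec-sharp}
\begin{proof}[\bf Proof of Theorem~\ref{sharp}\,(a)]
Let $B(v,z):=d_1f_\phi(0,v;z)$, with $f_\phi$ as in \ref{Lambda}. This is the
bilinear term of the multiplication in the chart $\phi$, so
$B(v,w)-B(w,v)=[v,w]$. Let $x$ be smooth with $x(0)=x(1)=0$. Expanding the
solution of $u'=\tau f_\phi(u,x')$, $u(0)=0$ in powers of $\tau$, we get
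\begin{equation}\label{area}
\frac{d^2}{d\tau^2}\Big|_{\tau=0}\phi(\evol(\tau x'))
=2\int_0^1B(x',x)\,dt=\int_0^1[x',x]\,dt ,
\end{equation}
since $B(x',x)+B(x,x')$ is the derivative of $B(x,x)$. A $C^2$-extension would
make (\ref{area}) continuous in the $p$-variation topology. We test this on
lacunary sums, as in \cite{You}. Choose $v,w$ with $[v,w]\neq0$, and let
\[
z_n(t):=n^{-1/2}\sum_{k=1}^n2^{-k}\big(e^{2\pi i4^kt}-1\big),\qquad
x_n:={\rm Re}(z_n)v+{\rm Im}(z_n)w .
\]
Then
$|(z_n)_{s,t}|\leq n^{-1/2}\sum_k2^{-k}\min\{2,2\pi4^k|t-s|\}
\leq Cn^{-1/2}|t-s|^{1/2}$.
So $x_n\to0$ in $\BV^0_p(\cg)$ for $p\geq2$. But
$\int_0^1[x_n',x_n]\,dt=-2\pi[v,w]$ for all~$n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{sharp}\,(b)]
By Golod's theorem \cite{Gol}, there is a graded real algebra
$A=\bigoplus_{n\geq1}A_n$, generated by a finite set $S\sub A_1$, in which
each element is nilpotent and $A_n\neq0$ for all~$n$. Give $A_n$ the norm
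whose unit ball is the absolutely convex hull of the products of $n$ elements
of~$S$. These norms are submultiplicative, and for each $n$ some such product
has norm~$1$.

As in \cite{HS}, Baire's theorem provides $m(d)$ with $a^{m(d)}=0$ for all
$a\in A_1\oplus\cdots\oplus A_d$: one of the polynomial maps $a\mto a^m$
vanishes on a non-empty open set, and hence everywhere. Choose a strictly
increasing $h\colon\N\to\N$ with $h(d)\geq d\max\{2,m(d)\}$. Define increasing
weights by
\[
W_0(n):=n^{2n},\qquad W_{k+1}(n):=4^{h(n)}W_k(h(n)).
\]
Let $\widehat A$ be the Fr\'{e}chet space of all $a\in\prod_nA_n$ such that
$\|a\|_k:=\sum_nW_k(n)\|a_n\|$ is finite for all~$k$. Since
$W_k(i+j)\leq W_{k+1}(\max\{i,j\})$, we have
$\|ab\|_k\leq\|a\|_{k+1}\|b\|_{k+1}$. So
${\mathcal A}:=\R1\oplus\widehat A$ is a Fr\'{e}chet space with a continuous
multiplication.

Let $a\in\widehat A$ with $\|a\|_0\leq1$, and consider the formal series
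$b:=\sum_{l\geq1}a^l$. Its component $b_n$ is the sum of the $2^{n-1}$
products $a_{n_1}\cdots a_{n_l}$ with $n_1+\cdots+n_l=n$. Let $d$ be maximal
with $h(d)\leq n$, or $d:=0$ if $h(1)>n$. The products with all $n_i\leq d$
add up to the degree $n$ part of $\sum_l(a_1+\cdots+a_d)^l$, which is $0$ by
the choice of~$h$. Each remaining product has a factor with $h(n_i)>n$. This
factor has norm at most $\|a\|_{k+1}/(4^nW_k(n))$, and the other factors have
norm at most~$1$. Hence
\[
\|b\|_k\leq\sum_{n\geq1}2^{n-1}4^{-n}\|a\|_{k+1}\leq\|a\|_{k+1}
\quad\mbox{for all $k$.}
\]
Thus $1-a$ has the inverse $1+b\in{\mathcal A}$. It follows that the unit
group $G:={\mathcal A}^\times$ is open and that inversion is continuous at
$1$, hence everywhere. So $G$ is a Fr\'{e}chet--Lie group \cite{CIA}, with
chart $g\mto g-1$.

Suppose that $G$ were regular. By Theorem~\ref{thm-mu}, there would be $c>0$
such that
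\[
\big\|(1+\tfrac cns_1)\cdots(1+\tfrac cns_n)-1\big\|_0\leq1
\]
for all $n$ and $s_1,\ldots,s_n\in S$. Choose the $s_i$ with
$\|s_1\cdots s_n\|=1$. Then the component of degree $n$ alone contributes
$n^{2n}(c/n)^n=(cn)^n$, which exceeds $1$ for large~$n$. This contradiction
completes the proof.
\end{proof}

\end{document}
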